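\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the spectral Erd\H{o}s--Rademacher theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s and Rademacher, more than $\lfloor n^2/4\rfloor$ edges on $n$ vertices force $\lfloor n/2\rfloor$ triangles. Li, Lu and Peng [Adv. in Appl. Math. 158 (2024)] found a spectral version, valid for every order, and showed that its extremal graph is unique. Their proof is a long structural analysis. In this paper, we give a self-contained proof of the full theorem in less than two pages. The sums of the squares and of the cubes of the eigenvalues show that a graph with large spectral radius and few triangles has more than $\lfloor n^2/4\rfloor$ edges. A short induction then identifies the graph.
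\end{abstract}

\section{Introduction}

All graphs are finite and simple, and isomorphic graphs are identified. The numbers of edges and triangles of a graph $G$ are $e(G)$ and $t(G)$. The neighborhood of a vertex $v$ is $N(v)$, and $e(X)$ counts the edges inside a vertex set $X$. If $G$ has $n$ vertices, its adjacency eigenvalues are $\lambda_1\ge\cdots\ge\lambda_n$, and $\lambda(G)=\lambda_1$ is its spectral radius. Counting closed walks of lengths two and three gives
\begin{equation}\label{eq-trace}
\sum_{i=1}^n\lambda_i^2=2e(G),\qquad \sum_{i=1}^n\lambda_i^3=6t(G).
\end{equation}
Throughout, $n\ge3$ and
\[ k=\lfloor n/2\rfloor,\qquad \ell=\lceil n/2\rceil,\qquad\text{so that}\quad k\ell=\lfloor n^2/4\rfloor. \]
The Tur\'an graph $T_{n,2}$ is the complete bipartite graph $K_{\ell,k}$. Joining two vertices in its part of size $\ell$ produces the graph $K_{\ell,k}^+$, which has $k\ell+1$ edges and $k$ triangles. (This graph is undefined for $n\le2$.)

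\subsection{Counting triangles in graphs with given size}

Mantel \cite{Man1907} proved that an $n$-vertex graph with more edges than $T_{n,2}$ contains a triangle. Rademacher determined how many triangles it must contain, and a proof was published by Erd\H{o}s.

\begin{theorem}[Erd\H{o}s--Rademacher \cite{Erd1955}, 1955]\label{thm-ER}
Every $n$-vertex graph $G$ with $e(G)>\lfloor n^2/4\rfloor$ satisfies $t(G)\ge\lfloor n/2\rfloor$.
\end{theorem}

It is known that only $K_{\ell,k}^+$ attains this bound; see the statement in \cite[Theorem 1.1]{LFP2024}. Lov\'asz and Simonovits \cite{LS1983} treated up to $\ell-1$ surplus edges, and Mubayi \cite{Mub2010} replaced the triangle by an arbitrary color-critical graph.

\subsection{Counting triangles by the spectral radius}

Bollob\'as and Nikiforov \cite{BN2007} proved that a graph $G$ with $m$ edges and spectral radius $\lambda$ satisfies
\begin{equation}\label{eq-BN}
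t(G)\ge\tfrac13\lambda(\lambda^2-m).
\end{equation}
For $\lambda$ slightly above $\sqrt m$, this was recently improved by Chen, Li and Tang \cite{CLT2026} to
\begin{equation}\label{eq-CLT}
t(G)\ge m(\lambda-\sqrt m\,).
\end{equation}
For graphs of given order, Ning and Zhai \cite{NZ2023} showed that $\lambda(G)\ge\lambda(T_{n,2})$ implies $t(G)\ge k-1$ unless $G=T_{n,2}$. Li, Lu and Peng \cite{LLP2024} recovered the count $k$ of Theorem \ref{thm-ER} by raising the threshold to $\lambda(K_{\ell,k}^+)$. The purpose of this paper is to give a simple proof of their theorem.

\section{Main result}

\subsection{The theorem of Li, Lu and Peng}

\begin{theorem}[Li--Lu--Peng \cite{LLP2024}, 2024]\label{thm-main}
Let $G$ be a graph of order $n\ge3$ such that
\[ \lambda(G)\ge\lambda\bigl(K_{\lceil n/2\rceil,\lfloor n/2\rfloor}^+\bigr). \]
Then $t(G)\ge\lfloor n/2\rfloor$, and equality holds exactly when $G=K_{\lceil n/2\rceil,\lfloor n/2\rfloor}^+$.
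\end{theorem}

Our observation is that Theorem \ref{thm-main} reduces to the classical edge theorem. If $G$ meets the spectral hypothesis and has at most $k$ triangles, then the identities (\ref{eq-trace}) alone force $e(G)>k\ell$. The proof below uses only (\ref{eq-trace}) and the Perron--Frobenius theorem; even Theorem \ref{thm-ER} is proved along the way.

Section \ref{sec-lemmas} contains two lemmas, and Section \ref{sec-proof} deduces Theorem \ref{thm-main} from them. In Section \ref{sec-remarks} we note that the threshold can be lowered slightly.

\subsection{Remarks on earlier proofs}

The proof in \cite{LLP2024} studies the neighborhood of a vertex with the largest Perron coordinate in an extremal graph. It consists of ten claims, compares characteristic polynomials of degree up to seven, and checks many orders $n\le18$ separately. Li, Feng and Peng \cite{LFP2024} proved a more general result by a stability method, which contains Theorem \ref{thm-main} for $n\ge121$. Extensions to color-critical graphs and cliques, for large $n$, appear in \cite{FLLM2025,WL2026}. Our proof needs no eigenvector of $G$, no extremal choice of $G$ and no stability theorem, and it treats even and odd $n$ together.

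The ingredients have clear precedents. Detecting triangles through (\ref{eq-trace}) goes back to Nosal \cite{Nosal1970}; see also \cite{LNW2021,NZ2023}. The closest work is \cite{CLT2026}, where (\ref{eq-CLT}) is obtained from a third-moment estimate. Our spectral step is an estimate of the same kind, and Section \ref{sec-remarks} explains the connection. Lower bounds on $e(G)$ derived from (\ref{eq-BN}) are used in \cite{LFP2024}, but in our setting (\ref{eq-BN}) gives in general only $e(G)\ge k\ell$, which is one edge too few. Li, Liu and Ning \cite{LLN2026} combined an edge-spectral bound with a classical edge theorem in their work on books. Finally, the statement of Lemma \ref{lem-edge} is known, and its proof adapts the textbook induction for Mantel's theorem, which deletes both ends of an edge. What appears to be new is the reduction of Theorem \ref{thm-main}, with its equality case, to that lemma.

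\section{Lemmas and outline of the proof}\label{sec-lemmas}

The cubic polynomial in the first proof also occurs in \cite{LLP2024}. We derive it again, and use all three of its roots instead of estimating the largest one.

\begin{lemma}\label{lem-roots}
Let $\mu=\lambda(K_{\ell,k}^+)$. There is a number $\rho>0$ such that
\[ \mu^2+\rho^2>2k\ell\qquad\text{and}\qquad\mu^3-\rho^3>6k. \]
\end{lemma}

\begin{proof}
Since $K_{\ell,k}^+$ contains a triangle, $\mu\ge2$. By symmetry, its Perron vector can be scaled to equal $1$ on the part of size $k$ opposite the added edge. It then equals $k/(\mu-1)$ at the two ends of that edge, and $k/\mu$ at the other $\ell-2$ vertices. Hence $\mu=\frac{2k}{\mu-1}+\frac{k(\ell-2)}{\mu}$, so $\mu$ is a root of
\[ f(x)=x^3-x^2-k\ell x+k(\ell-2). \]
As $f(0)\ge0>f(1)$, there is a second root $\theta\in[0,1)$. Call the third root $-\rho$. Vieta's formulas give
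\[ \mu+\theta-\rho=1,\qquad \mu^2+\theta^2+\rho^2=2k\ell+1. \]
In particular, $\rho>0$. Summing the equation $f(x)=0$ over the three roots gives
\[ \mu^3+\theta^3-\rho^3=(2k\ell+1)+k\ell-3k(\ell-2)=6k+1. \]
Both inequalities now follow from $0\le\theta<1$.
\end{proof}

The second lemma is Theorem \ref{thm-ER} together with its equality case.

\begin{lemma}\label{lem-edge}
If $G$ has $n\ge3$ vertices, $e(G)>k\ell$ and $t(G)\le k$, then $G=K_{\ell,k}^+$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=3,4$, the only graphs with more than $k\ell$ edges are $K_{2,1}^+$, $K_{2,2}^+$ and $K_4$, and the last has too many triangles.

Let $n\ge5$. The triangles of $G$ cover at most $3k\le k\ell<e(G)$ edges, so some edge $uv$ lies in no triangle. Thus $X=N(u)$ and $Y=N(v)$ are disjoint. Put $r=n-|X|-|Y|\ge0$ and $G'=G-\{u,v\}$. Then
\begin{equation}\label{eq-delete}
e(G')=e(G)-(n-r-1)\ge(k-1)(\ell-1)+1+r.
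\end{equation}
By induction, either $t(G')>k-1$ or $G'=K_{\ell-1,k-1}^+$. In both cases $t(G')\ge k-1\ge1$.

Suppose that $r\ge1$. For $n=5$, (\ref{eq-delete}) would give four edges on three vertices, so $k\ge3$. Let $ab$ be an edge of a triangle of $G'$. Deleting this edge from $G'$ leaves more than $(k-1)(\ell-1)$ edges and at most $k-1$ triangles, so by induction it leaves $K_{\ell-1,k-1}^+$. The vertices $a$ and $b$ are non-adjacent in this graph, so they lie in the same part and have at least $k-1$ common neighbors. Therefore $t(G')\ge2(k-1)>k$, a contradiction.

Hence $r=0$, that is, $X$ and $Y$ partition $V(G)$. There are $e(X)$ triangles through $u$ and $e(Y)$ triangles through $v$, and none through both. So $e(X)+e(Y)=t(G)-t(G')\le1$, and
\[ k\ell+1\le e(G)\le|X||Y|+e(X)+e(Y)\le k\ell+1. \]
Equality holds throughout, so $G$ is $T_{n,2}$ with one edge added. The part opposite this edge has $t(G)\le k$ vertices, and thus $G=K_{\ell,k}^+$.
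\end{proof}

The proof of Theorem \ref{thm-main} now has two steps.
\begin{itemize}
\item If $e(G)\le k\ell$, the eigenvalues $\lambda_2,\ldots,\lambda_n$ are too small to cancel much of $\lambda_1^3$, and Lemma \ref{lem-roots} gives $t(G)>k$.
\item If $e(G)>k\ell$, then Lemma \ref{lem-edge} applies.
\end{itemize}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
Take $\mu$ and $\rho$ from Lemma \ref{lem-roots}. Since $K_{\ell,k}^+$ has exactly $k$ triangles, it suffices to show that $\lambda_1\ge\mu$ and $t(G)\le k$ imply $G=K_{\ell,k}^+$.

Suppose that $e(G)\le k\ell$. By (\ref{eq-trace}) and Lemma \ref{lem-roots},
\[ \sum_{i\ge2}\lambda_i^2=2e(G)-\lambda_1^2\le2k\ell-\mu^2<\rho^2. \]
In particular, $\lambda_i>-\rho$ for all $i\ge2$. Consequently,
\[ 6t(G)=\lambda_1^3+\sum_{i\ge2}\lambda_i^3\ge\mu^3-\rho\sum_{i\ge2}\lambda_i^2\ge\mu^3-\rho^3>6k, \]
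a contradiction. Hence $e(G)>k\ell$, and Lemma \ref{lem-edge} gives $G=K_{\ell,k}^+$.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

The same approach shows that Theorem \ref{thm-main} remains true under the explicit hypothesis
\begin{equation}\label{eq-weaker}
\lambda(G)\ge x_0:=\sqrt{\lfloor n^2/4\rfloor}+\frac1{\lceil n/2\rceil}.
\end{equation}
To see this, write $M=k\ell$ and $\lambda=\lambda(G)$. By Lemma \ref{lem-edge}, we need only show that $e(G)\le M$ implies $t(G)>k$. In that case $\sum_{i\ge2}\lambda_i^2\le2M-\lambda^2$, and the estimate of Section \ref{sec-proof} gives
\[ 6t(G)\ge\varphi(\lambda),\qquad\text{where}\quad\varphi(x)=x^3-(2M-x^2)^{3/2}. \]
We have $\varphi(\sqrt M)=0$, and for $\sqrt M<x<\sqrt{2M}$,
\[ \varphi'(x)=3x^2+3x\sqrt{2M-x^2}>3x^2+3(2M-x^2)=6M. \]
It follows that $t(G)>M(\lambda-\sqrt M)\ge k$. The first of these inequalities is the Chen--Li--Tang bound (\ref{eq-CLT}), with the upper bound $M$ in place of the size $m$.

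The condition (\ref{eq-weaker}) has a lower threshold than Theorem \ref{thm-main}. Indeed, the cubic in Lemma \ref{lem-roots} is $f(x)=(x-1)(x^2-M)-2k$, and $\ell\ge2$ gives
\[ (x_0-1)(x_0^2-M)\le\Bigl(\sqrt M-\frac12\Bigr)\frac{2\sqrt M+1}{\ell}<\frac{2M}{\ell}=2k. \]
Thus $f(x_0)<0$, and so $x_0<\lambda(K_{\ell,k}^+)$. For even $n$, (\ref{eq-weaker}) reads $\lambda(G)\ge\frac n2+\frac2n$. This is exactly the hypothesis of Theorem \ref{thm-ER} with the average degree replaced by the spectral radius.

\frenchspacing
\begin{thebibliography}{99}

\bibitem{BN2007}
B. Bollob\'as, V. Nikiforov, Cliques and the spectral radius, J. Combin. Theory Ser. B 97 (2007) 859--865.

\bibitem{CLT2026}
H. Chen, Y. Li, Q. Tang, Supersaturation in Nosal graphs: Triangles and books, (2026), arXiv:2607.16746.

\bibitem{Erd1955}
P. Erd\H{o}s, Some theorems on graphs, Riveon Lematematika 9 (1955) 13--17.

\bibitem{FLLM2025}
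L. Fang, Y. Li, H. Lin, J. Ma, Spectral supersaturation for color-critical graphs, (2025), arXiv:2512.22482.

\bibitem{LFP2024}
Y. Li, L. Feng, Y. Peng, A spectral Lov\'asz--Simonovits theorem, (2024), arXiv:2408.01709.

\bibitem{LLN2026}
Y. Li, L. Liu, B. Ning, The spectral Erd\H{o}s book theorem: sharp bounds and stability, (2026), arXiv:2609.20225.

\bibitem{LLP2024}
Y. Li, L. Lu, Y. Peng, A spectral Erd\H{o}s--Rademacher theorem, Adv. in Appl. Math. 158 (2024), No. 102720.

\bibitem{LNW2021}
H. Lin, B. Ning, B. Wu, Eigenvalues and triangles in graphs, Combin. Probab. Comput. 30 (2) (2021) 258--270.

\bibitem{LS1983}
L. Lov\'asz, M. Simonovits, On the number of complete subgraphs of a graph II, in: Studies in Pure Mathematics, Birkh\"auser, 1983, pp. 459--495.

\bibitem{Man1907}
W. Mantel, Problem 28, Wiskundige Opgaven 10 (1907) 60--61.

\bibitem{Mub2010}
D. Mubayi, Counting substructures I: color critical graphs, Adv. Math. 225 (2010) 2731--2740.

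\bibitem{NZ2023}
B. Ning, M. Zhai, Counting substructures and eigenvalues I: triangles, European J. Combin. 110 (2023), No. 103685.

\bibitem{Nosal1970}
E. Nosal, Eigenvalues of graphs, Master's thesis, University of Calgary, 1970.

\bibitem{WL2026}
Q. Wu, Y. Lu, Strict spectral supersaturation for cliques: extremal graphs and sharp thresholds, (2026), arXiv:2610.03337.

\end{thebibliography}
\end{document}
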